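\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\genA}{\langle\mathfrak{h}(A)\rangle}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

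\title[Symmetric sheaves and motives of OG6 varieties]{Symmetric sheaves and the motive of O'Grady's six-dimensional varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hyper-K\"ahler varieties, Chow motives, equivariant sheaves, class of the diagonal}
\subjclass[2020]{14C15, 14D20, 14J42}

\begin{document}

\begin{abstract}
Floccari showed that the Chow motive of an OG6 variety built from sheaves on an Abelian surface $A$ is generated by that of $A$, and computed it. We give a direct proof. All stable sheaves in a suitable Albanese fibre are invariant under $-1$, and the diagonal of their moduli space is obtained from a Chern class of the invariant part of the $\Ext$ complex. No K3 surface or auxiliary hyper-K\"ahler variety is needed to obtain the generation statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

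The motive of a moduli space of sheaves on a surface can often be controlled by writing its diagonal in terms of a universal sheaf. In this note we show that this method, in equivariant form, applies to O'Grady's hyper-K\"ahler sixfolds.

Let $A$ be a complex Abelian surface, with dual $\hat A$. Fix a Mukai vector $v=2v_0$, where $v_0$ is primitive and effective with $v_0^2=2$, and a $v$-generic polarization $H$. The moduli space $M_v(A,H)$ of semistable sheaves has dimension $10$, and its Albanese map is an isotrivial fibration over $A\times\hat A$. The fibre $K_v(A,H)$ is singular. Blowing up its reduced singular locus gives a hyper-K\"ahler sixfold $\Kt_v(A,H)$, said to be of OG6-type \cite{OG03,LS06,PR13}.

Markman \cite{Mar02} expressed the diagonal of a moduli space of stable sheaves on a K3 or Abelian surface as a Chern class. B\"ulles \cite{Bue20} deduced that, when the moduli space is projective, its motive is generated by that of the surface. Floccari, Fu and Zhang \cite{FFZ21} extended this to the resolution of $M_v(A,H)$. Markman's class has degree $10$ here, so it does not give the diagonal of the six-dimensional fibre. That case was settled by Floccari in a different way.

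\begin{theorem}[{\cite[Theorem 1.1]{Flo23}}]\label{thm:main}
For all $A,v,H$ as above, the rational Chow motive of $\Kt_v(A,H)$ lies in the pseudo-Abelian tensor category $\genA$ generated by $\h(A)$. More precisely,
\begin{equation}\label{eq:formula}
\begin{split}
\h(\Kt_v(A,H))\cong{}& \h(\Km(A)^{(3)})\oplus\h(\Km(A)\times\Km(A))(-1)\oplus\h(\Km(A\times A))(-1)\\
&\oplus 137\,\h(\Km(A))(-2)\oplus 512\,\mathsf{Q}(-3).
\end{split}
\end{equation}
\end{theorem}

Here $\Km(B)=B/\pm1$ for an Abelian variety $B$, and $(3)$ denotes the third symmetric power. The motive of a finite quotient is the invariant part of the motive upstairs.

The proof in \cite{Flo23} starts from the rational double cover of $\Kt_v(A,H)$ by a variety of $\mathrm{K3}^{[3]}$-type, due to Mongardi--Rapagnetta--Sacc\`a \cite{MRS18}. Lattice theory and a consequence of the Torelli theorem \cite{Add16} make this cover birational to a moduli space on a K3 surface, which is shown to be isogenous to the Kummer surface of $A$. One then applies the theorems of Rie{\ss} \cite{Rie14} on birational hyper-K\"ahler varieties, of B\"ulles, and of Huybrechts \cite{Huy19} on isogenous K3 surfaces. The later works \cite{FF25,FHL26} also pass through this cover and a K3 surface.

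We replace that chain by a computation on $A$. A look at one Zariski tangent space shows that $-1$ acts trivially on a suitable Albanese fibre. The $\Ext$ groups between its stable sheaves therefore carry an involution, and for a sheaf with itself the invariant parts have dimensions $1,6,1$. These are the dimensions needed for Markman's argument on a sixfold. Riemann--Roch then shows that the diagonal factors through powers of $A$ and the exceptional divisor, which proves the first assertion.

The use of the diagonal follows \cite{Mar02,Bue20,FFZ21}, and we prove what we need of it. For $v_0=(0,\Theta,1)$ with $\Theta$ a general principal polarization, the symmetry of the sheaves is already visible in \cite{Rap07} and \cite[\S1]{MRS18}, where they are pulled back from the Kummer surface. Automorphisms of OG6 varieties acting trivially on $H^2$ are classified in \cite{MW17}, and the relation between fixed loci and equivariant sheaves is studied in \cite{BO20}; we use neither result.

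We pass from the first assertion to \eqref{eq:formula} as Floccari does, by comparing Hodge structures with the help of \cite{GKLR22}, and we write out the calculation. That cohomological result rests on \cite{MRS18}, and it is the only point at which we depend, indirectly, on the $\mathrm{K3}^{[3]}$-type cover. As in \cite{Flo23}, the theorem has the following consequence.

\begin{corollary}\label{cor:main}
The motive of $\Kt_v(A,H)$ is Abelian and finite dimensional, and every power of $\Kt_v(A,H)$ satisfies the Hodge and Tate conjectures.
\end{corollary}

\subsection*{Notation and conventions}
Varieties are complex. Chow groups, motives and cohomology have rational coefficients, and $\h(\PP^1)=\mathsf Q\oplus\mathsf Q(-1)$. The objects of $\genA$ are the direct summands of finite sums of motives $\h(A^k)(n)$. We write $\iota$ for the involution $-1$ of $A$ or $\hat A$, and superscripts $\pm$ for the eigenspaces of an involution.

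\section{The moduli space and its involution}

We fix $A,v,H$, omit $A$ and $H$ from the notation, and put $B=A\times\hat A$. For a sheaf $F$ on $A$ with Fourier--Mukai transform $\hat F$, let
\[
a(F)=(\det\hat F,\det F)\in\Pic(\hat A)\times\Pic(A).
\]
The map $a$ is additive and commutes with $\iota^*$. It sends each of $M_{v_0}$ and $M_v$ onto a connected component of this group, which is a torsor under $B$. These are the Albanese maps, and the one for $M_{v_0}$ is an isomorphism \cite{Yos01}.

Since $\iota^*$ acts trivially on even cohomology, it acts on both moduli spaces and both torsors. It acts by $-1$ on $B$, so it has a fixed point $\lambda\in a(M_{v_0})$. For $b\in B$, let $E_b\in M_{v_0}$ be the sheaf with $a(E_b)=\lambda+b$. Then $\iota^*E_b\cong E_{-b}$. All Albanese fibres of $M_v$ are isomorphic, and we choose
\[
K=a^{-1}(2\lambda)\subset M_v.
\]
It is an integral sixfold preserved by $\iota^*$. We need the following description of its singularities, due to O'Grady and Lehn--Sorger \cite{OG03,LS06}; see \cite[\S2]{MRS18} for this form of the statements.

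\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} The smooth locus $U\subset K$ is the locus of stable sheaves. Its reduced complement $\Sigma$ consists of the points $[E_b\oplus E_{-b}]$, $b\in B$.
\item\label{K2} The analytic germ of $K$ at $[E_0\oplus E_0]$ is that of $\{u\in\mathfrak{sp}_4 : u^2=0\}$ at the origin, and $\Sigma$ corresponds to the matrices of rank at most $1$.
\item\label{K3} The exceptional divisor $\widetilde\Sigma=\Kt\setminus U$ of the resolution $\Kt=\Bl_\Sigma K$ is the image of a morphism $g\colon\widehat\Sigma\to\Kt$, where $\widehat\Sigma$ is a $\PP^1$-bundle over the smooth projective variety $\overline\Sigma=(\Bl_{B[2]}B)/\pm1$.
\end{enumerate}

A \emph{linearization} of a sheaf $F$ is an isomorphism $\phi\colon F\to\iota^*F$ with $\iota^*\phi\circ\phi=\mathrm{id}$. Linearizations of $F_1$ and $F_2$ induce an involution on each $\Ext^i(F_1,F_2)$.

\begin{lemma}\label{lem:symmetric}
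The involution $\iota^*$ is the identity on $K$. Every $F\in U$ has exactly two linearizations, and for either of them $\Ext^1(F,F)^+=T_FU$.
\end{lemma}

\begin{proof}
By \ref{K1}, $\iota^*$ is the identity on $\Sigma$. The matrices of rank at most $1$ in $\mathfrak{sp}_4=\Sym^2\CC^4$ are the squares of vectors, and they form a cone which spans $\mathfrak{sp}_4$. By \ref{K2}, the Zariski tangent spaces of $\Sigma$ and $K$ at $p=[E_0\oplus E_0]$ are therefore equal. So $\iota^*$ is trivial on $\mathfrak m_p/\mathfrak m_p^2$, and hence on every $\mathfrak m_p^k/\mathfrak m_p^{k+1}$. Having finite order, it is trivial on $\cO_{K,p}$, and thus on $K$.

A sheaf $F\in U$ is then isomorphic to $\iota^*F$. As $F$ is simple, such an isomorphism can be rescaled to a linearization, uniquely up to sign. The induced involution of $\Ext^1(F,F)=T_FM_v$ is the differential of $\iota^*$. It is the identity on $T_FU$ and is $-1$ on the quotient $T_FM_v/T_FU\cong T_0B$.
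\end{proof}

\section{The diagonal as a Chern class}

There is a Brauer--Severi scheme over $U$ which carries a universal sheaf $\cF$ (see \cite[\S3]{Mar02}). By Lemma~\ref{lem:symmetric}, the isomorphisms $\cF\to\iota^*\cF$ on the fibres are the nonzero vectors of a line bundle on this scheme, and the linearizations among them form an \'etale double cover. Taking a connected component, we get a smooth projective surjective morphism
\[
q\colon P\to U
\]
with $P$ connected, and a universal \emph{linearized} sheaf on $P\times A$, still denoted by $\cF$.

Put $X=P\times P$. Let $\cF_1,\cF_2$ be the two pull-backs of $\cF$ to $X\times A$, and let $\pi\colon X\times A\to X$ be the projection. The perfect complex
\[
R=R\pi_*R\mathcal{H}om(\cF_1,\cF_2)
\]
carries an involution. We let $C=R^+$. At a point of $X$ given by linearized sheaves $(F_1,F_2)$, the derived fibre of $C$ has cohomology $\Ext^i(F_1,F_2)^+$. Hence $C$ is represented by a complex of vector bundles $V_0\to V_1\to V_2$.

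Let $Z\subset X$ be the locus where $\Hom(F_1,F_2)^+\neq0$. By stability it lies in $P\times_UP$. There the spaces $\Hom(F_1,F_2)$ form a line bundle, on which the involution is a locally constant sign. So $Z$ is a union of connected components of $P\times_UP$. It contains the diagonal of $P$, is smooth of codimension $6$, and is preserved by the exchange of factors $\sigma\colon X\to X$.

\begin{proposition}\label{prop:diagonal}
We have $c_6(-C)=[Z]$ in $\CH^6(X)$.
\end{proposition}

We begin with the local form of $C$.

\begin{lemma}\label{lem:local}
Outside $Z$, the complex $C$ is quasi-isomorphic to a vector bundle in degree $1$. Near a point of $Z$, it is the direct sum of a split exact complex and a complex
\begin{equation}\label{eq:local}
\cO\xrightarrow{\ s\ }\cO^{6}\xrightarrow{\ t\ }\cO
\end{equation}
in which the entries of $s$, and also those of $t$, generate the ideal of $Z$.
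\end{lemma}

\begin{proof}
Since $\iota$ fixes the holomorphic $2$-form of $A$, Serre duality gives $C^\vee\cong\sigma^*C[2]$. Outside $Z$, the fibres of $C$ thus have no cohomology in degrees $0$ and $2$, which is the first claim.

At $z\in Z$ we may identify $F_1$ and $F_2$ with the same linearized sheaf $F$. By Lemma~\ref{lem:symmetric} and duality, the spaces $\Ext^i(F,F)^+$ have dimensions $1,6,1$. So the minimal form of $C$ near $z$ is \eqref{eq:local}, and $s$ vanishes along $Z$. The differential $ds_z$ sends a tangent vector $(\xi_1,\xi_2)$ to the obstruction to extending $\mathrm{id}_F$ to a map between the two first order deformations of $F$. Up to sign, this is the difference of their Kodaira--Spencer classes,
\[
dq(\xi_2)-dq(\xi_1)\in T_FU=\Ext^1(F,F)^+.
\]
As $q$ is smooth, $ds_z$ has rank $6$, so the entries of $s$ generate the ideal of $Z$. The same holds for $t$ by duality.
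\end{proof}

Proposition~\ref{prop:diagonal} is now a case of Markman's lemma \cite[Lemma 4]{Mar02}. We give a shortened form of his argument.

\begin{proof}[Proof of Proposition \ref{prop:diagonal}]
Let $f\colon X'\to X$ be the blow-up of $Z$, with exceptional divisor $j\colon D\to X'$. Let $V_0'\subset f^*V_1$ be the saturation of the image of $f^*V_0$, and let $V_2'\subset f^*V_2$ be the image of $f^*V_1$. In the model \eqref{eq:local}, the complex $V_0'\to f^*V_1\to V_2'$ is
\[
\cO(D)\longrightarrow\cO^6\longrightarrow\cO(-D),
\]
with the first map injective and the second surjective on every fibre. Its cohomology is therefore a vector bundle $N$ of rank $4$ on $X'$. Moreover $V_0'/f^*V_0=j_*L$ and $f^*V_2/V_2'=j_*L'$ for line bundles $L,L'$ on $D$, so that
\[
-f^*[C]=[N]+[j_*L]-[j_*L'].
\]
Let $l,l',e$ be the first Chern classes of $L,L',\cO_D(D)$. Riemann--Roch without denominators \cite[Theorem 15.3]{Ful98} says that $c(j_*L)=1+j_*\frac{1}{1+l-e}$, and likewise for $L'$. Hence
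\[
f^*c(-C)=c(N)\cdot(1+j_*\gamma),\qquad \gamma=\frac{l'-l}{(1+l-e)(1+l')}.
\]
Since $c_6(N)=0$, the class $f^*c_6(-C)$ is the push-forward of the degree $5$ part of $\gamma\cdot j^*c(N)$. Apply $f_*$. We find that $c_6(-C)$ is a combination of the components of $Z$, the coefficient of each being the degree of $\gamma\cdot j^*c(N)$ on a fibre $\PP^5$ of $D$ over it. On this fibre, with hyperplane class $h$, the local model gives $l=e=-h$, $l'=0$ and $c(N)=1/(1-h^2)$. So $\gamma=h$, and the degree is the coefficient of $h^5$ in $h/(1-h^2)$, which is $1$.
\end{proof}

\section{Conclusion of the proof}

Let $T$ be smooth and quasi-projective. For $k\geq0$ and $\alpha,\beta\in\CH(T\times A^k)$, put
\[
\alpha*\beta=p_{12*}(p_{13}^*\alpha\cdot p_{23}^*\beta)\in\CH(T\times T),
\]
using the projections from $T\times T\times A^k$. We call a linear combination of such classes \emph{decomposable}. These classes form a graded subring, as observed by B\"ulles: one has $(\alpha*\beta)(\alpha'*\beta')=(\alpha\alpha')*(\beta\beta')$, where $\alpha\alpha'$ and $\beta\beta'$ are formed on $T\times A^k\times A^{k'}$. The case $k=0$ shows that exterior products are decomposable.

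\begin{lemma}\label{lem:decomposable}
The class of the diagonal $\Delta_U\subset U\times U$ is decomposable.
\end{lemma}

\begin{proof}
Write $\tr G=[G^+]-[G^-]$ for a complex $G$ with an involution, so that $2[C]=[R]+\tr R$. The Grothendieck--Riemann--Roch formula gives $\ch(R)=\ch(\cF^\vee)*\ch(\cF)$, where the dual is derived. The involution $\iota$ has the $16$ fixed points $x\in A[2]$, and $\det(1-d\iota_x)=4$ at each of them. The Lefschetz fixed point formula \cite[Th\'eor\`eme 3.5]{Tho92} for $\pi$ thus reads
\[
\tr R=\frac14\sum_{x\in A[2]}(\tr\cF_x)^\vee\boxtimes\tr\cF_x
\]
in $K_0(X)_\QQ$, where $\cF_x$ is the derived restriction of $\cF$ to $P\times\{x\}$. Hence $\ch(C)$ is decomposable. Chern classes are polynomials in the components of the Chern character, so $[Z]=c_6(-C)$ is decomposable.

Let $\eta$ be an ample class on $P$ and $r$ the relative dimension of $q$. Then
\[
(q\times q)_*\bigl((\eta^r\times\eta^r)\cdot[Z]\bigr)=d\,[\Delta_U]\qquad\text{with } d>0.
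\]
The left side is decomposable, because $(q\times q)_*(\alpha*\beta)=(q_*\alpha)*(q_*\beta)$.
\end{proof}

\begin{proposition}\label{prop:generated}
We have $\h(\Kt)\in\genA$.
\end{proposition}

\begin{proof}
Cycles on $U\times A^k$ extend to $\Kt\times A^k$. By Lemma~\ref{lem:decomposable}, there is thus a decomposable class $\delta\in\CH^6(\Kt\times\Kt)$ which restricts to $[\Delta_U]$. The difference $[\Delta_{\Kt}]-\delta$ is supported on $(\widetilde\Sigma\times\Kt)\cup(\Kt\times\widetilde\Sigma)$. With $g$ as in \ref{K3}, we can therefore write
\[
[\Delta_{\Kt}]=\delta+(g\times\mathrm{id})_*\gamma_1+(\mathrm{id}\times g)_*\gamma_2
\]
for some cycles $\gamma_1,\gamma_2$. On $\Kt\times\Kt$, a class $\alpha*\beta$ is a composition of correspondences through $A^k$. The last two terms are compositions through $\widehat\Sigma$. So the identity of $\h(\Kt)$ factors through a finite sum of Tate twists of $\h(\widehat\Sigma)$ and of motives $\h(A^k)$, and $\h(\Kt)$ is a direct summand of that sum.

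It remains to see that $\h(\widehat\Sigma)\in\genA$. If $\zeta$ is half the first Chern class of the relative tangent bundle of $\widehat\Sigma\to\overline\Sigma$, the diagonal of $\widehat\Sigma\times_{\overline\Sigma}\widehat\Sigma$ has class $p_1^*\zeta+p_2^*\zeta$: the difference is trivial on the fibres and on the diagonal. So the identity of $\h(\widehat\Sigma)$ factors through $\h(\overline\Sigma)\oplus\h(\overline\Sigma)(-1)$. Finally, $\h(\overline\Sigma)$ is a summand of $\h(\Bl_{B[2]}B)$, which is the sum of $\h(B)\cong\h(A^2)$ and of Tate motives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
The first assertion of the theorem is Proposition~\ref{prop:generated}. For \eqref{eq:formula}, we first compare the two sides in the Grothendieck ring of polarizable rational Hodge structures, a semisimple category. Put
\[
\LL=\QQ(-1),\quad W_i=H^i(A),\quad W=H^*(\Km(A))=1+W_2+\LL^2,\quad V=1+H^2(\Kt)+\LL^2.
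\]
The space $H^2(\Kt)$ has dimension $8$ and contains the Hodge structure $v^\perp$ of the Mukai lattice \cite[Theorems 1.6 and 1.7]{PR13}. Hence $V=W+2\LL$.

By \cite[Theorem 1.1(3)]{GKLR22}, the cohomology of an OG6-type manifold is, as a module over the Looijenga--Lunts--Verbitsky algebra $\mathfrak{so}(V)$, the sum of $\ker(\Sym^3V\to V)$, of $\Lambda^3V$, of $135$ copies of $V$ and of $240$ trivial modules. An isomorphism of rational representations exists over $\QQ$ if it exists over $\mathbb R$, and the grading and Hodge decomposition are given by elements of $\mathfrak{so}(V)_\CC$. Therefore
\begin{align*}
H^*(\Kt)&=\Sym^3V+\Lambda^3V+134\,\LL^2V+240\,\LL^3\\
&=\Sym^3W+2\,\LL W^2+\Lambda^3W+138\,\LL^2W+512\,\LL^3 .
\end{align*}
As $H^*(\Km(A\times A))=W^2+(1+\LL)^2W_1^2$, the right side of \eqref{eq:formula} has the same class provided that
\begin{equation}\label{eq:identity}
\Lambda^3W+\LL^2W=\LL(1+\LL)^2W_1^2 .
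\end{equation}
Now $W_1$ has dimension $4$, with $\Lambda^2W_1=W_2$, $\Lambda^4W_1=\LL^2$ and $W_1^\vee=\LL^{-1}W_1$. The usual decompositions for $\mathrm{GL}_4$ give
\[
\Lambda^2W_2=W_1\cdot\Lambda^3W_1-\Lambda^4W_1=\LL W_1^2-\LL^2,\qquad
\Lambda^3W_2=\LL^2\Sym^2W_1+\LL^4\Sym^2W_1^\vee=2\,\LL^2\Sym^2W_1 .
\]
Substituting in $\Lambda^3W=\Lambda^3W_2+(1+\LL^2)\Lambda^2W_2+\LL^2W_2$ and using $\Sym^2W_1+W_2=W_1^2$, we obtain \eqref{eq:identity}.

The two sides of \eqref{eq:formula} are thus objects of $\genA$ with isomorphic Hodge realizations. The Hodge conjecture holds for all powers of $A$ \cite{MZ99}, so an isomorphism of realizations and its inverse lift to morphisms of motives. Objects of $\genA$ are finite dimensional, so their homologically trivial endomorphisms are nilpotent \cite{Kim05}. Both compositions of the two lifts are then invertible, which proves \eqref{eq:formula}.

The same two facts give finite dimensionality of $\h(\Kt)$ and the Hodge conjecture for the powers of $\Kt$. The Tate conjecture for these powers follows, since the Mumford--Tate conjecture holds for them \cite[Theorem 1.18]{FFZ21}.
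\end{proof}

\end{document}
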